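\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand\bbox{\hfill\quad\rule[-1.5pt]{4pt}{9.5pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Spanning trees in 3-cyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Seymour found a construction for the digraphs whose directed cycles all have length three. We give a short proof of
his theorem, by showing that such a digraph, if strongly connected, has a spanning tree whose fundamental cycles are all
directed.
\end{abstract}

\section{Introduction}
All digraphs here are finite, with no loops or parallel edges, and $uv$ denotes an edge from $u$ to $v$. We use $|G|$ for
the number of vertices of a digraph $G$, $G^-$ for its underlying graph, and $G[X]$ for the subdigraph induced on $X$.
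Our terminology follows Seymour~\cite{seymour}. A directed cycle with three edges is a {\em tricycle}, and $G$ is
{\em 3-cyclic} if it has no directed cycles other than tricycles. A directed cycle lies within one strong component, and
within one block of the underlying graph, so the case that matters is when $G$ is strongly connected and $G^-$ is
2-connected (in particular, $|G|\ge 3$). Then $G$ is called {\em unbreakable}.

Here is one source of examples. A {\em 3-ring} of $G$ is a partition $(A_1,A_2,A_3)$ of $V(G)$ such that each edge goes from $A_1$
to $A_2$, from $A_2$ to $A_3$, or from $A_3$ to $A_1$; and $G$ is {\em 3-pinched} if it has a 3-ring in which one of the parts is
a single vertex. Such a digraph is 3-cyclic, because a directed cycle can visit that vertex only once.

Examples can also be glued together. An edge $uv$ is {\em special} if it is the only edge with tail $u$ or the only edge with head $v$.
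Suppose that $G=G_1\cup G_2$, where $G_1\cap G_2$ consists of one edge and its ends, and this edge is special both in $G_1$ and in $G_2$.
Then $G$ is a {\em special edge sum} of $G_1,G_2$. The main result of~\cite{seymour} is that nothing more is needed:

\begin{thm}\label{main}
If $G$ is unbreakable and 3-cyclic, then $G$ can be obtained from 3-pinched digraphs by repeatedly taking special edge sums.
\end{thm}

The proof in~\cite{seymour} runs through three sections. It develops a lemma about extremal paths of $G^-$ and a lemma about
ears; uses them to find a cutset of size two when $G$ is not 3-pinched, with one argument if $G$ contains a certain oriented
wheel and another if it does not; and analyses such cutsets to show that they give special edge sums.
(It also yields further results about the wheel-free case, which we do not consider.) Our purpose is to give a proof of
\ref{main} that takes about a page and needs none of these steps.

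Let us say a {\em spine} of a digraph $G$ is a spanning subdigraph $T$, such that $T^-$ is a tree and each edge of $G$ not
in $T$ makes a tricycle with two edges of $T$. (See Figure~\ref{fig:spine}. The edges of $T$ need not point towards or away
from a root.) We will show:

\begin{thm}\label{char}
A strongly connected digraph is 3-cyclic if and only if it has a spine.
\end{thm}

The decomposition in \ref{main} can be read off from a spine. If the spine is a star, the digraph is 3-pinched; and if not,
any edge of the spine not incident with a leaf displays the digraph as a special edge sum. We find a spine in section 2, and
deduce \ref{main} in section 3. The ``if'' half of \ref{char} is not needed for this, and is left to section 4.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>={Stealth[length=7pt]}, vx/.style={circle,fill=black,inner sep=1.8pt}]
\node[vx,label=below left:$u$] (u) at (0,0) {};
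\node[vx,label=below right:$v$] (v) at (2.6,0) {};
\node[vx] (a1) at (0,1.5) {};
\node[vx] (a2) at (0,-1.5) {};
\node[vx] (a3) at (-1.9,0) {};
\node[vx] (b1) at (2.6,1.5) {};
\node[vx] (b2) at (2.6,-1.5) {};
\node[vx] (b3) at (4.5,0) {};
\foreach \s/\t in {u/v,a1/u,a2/u,u/a3,v/b1,v/b2,b3/v}
  \draw[->,line width=1.6pt] (\s)--(\t);
\foreach \s/\t in {v/a1,v/a2,a3/a1,a3/a2,b1/u,b2/u,b1/b3,b2/b3}
  \draw[->] (\s)--(\t);
\end{tikzpicture}
\caption{The thick edges form a spine. This digraph is a special edge sum, along $uv$, of two 3-pinched digraphs.}
\label{fig:spine}
\end{figure}

Several ingredients have appeared before. Closest to our approach is work of Khuller, Raghavachari and Young~\cite{kry},
on finding a smallest strongly connected spanning subdigraph when no directed cycle is longer than three. For unbreakable digraphs
of this kind with at least four vertices, they showed that an edge whose deletion preserves strong connectivity is in only
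one directed cycle, and that no directed cycle has two such edges. They also excluded undirected cycles from a certain set of the other
edges, by replacing backward edges with directed detours, as we will do. The proof of \ref{getspine} combines two known facts about
cycle spaces: the directed cycles of a strongly connected digraph generate its cycle space (see~\cite{gls}, for instance), and a cycle
basis comes from a spanning tree when each member has an edge in no other member (Sys{\l}o~\cite{syslo}; see also~\cite{survey}).
We prove what we need of both, so no outside result is assumed.

Let us also mention two results about larger classes. Wiederrecht~\cite{wiederrecht} identified the digraphs of directed
treewidth one as those whose directed cycles form a hypertree; a spine is a very restricted kind of host tree for this hypergraph.
And Berger, Carter and Seymour~\cite{bcs} gave a construction, using other operations and a much longer argument, for all digraphs
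whose edges can be weighted to give every directed cycle weight one.

\section{Finding a spine}

An edge is {\em private} if it lies in exactly one tricycle. The whole proof rests on the following observation.

\begin{thm}\label{private}
In a 3-cyclic digraph, every tricycle has a private edge.
\end{thm}
\Proof
Suppose that each edge of the tricycle $a\to b\to c\to a$ is in a second tricycle. Then there are vertices
$x,y,z\notin\{a,b,c\}$ such that
$$a\to x\to c\to y\to b\to z\to a$$
is a closed directed walk. Any two of $x,y,z$ are distinct, since one is an in-neighbour and the other an out-neighbour of
the same vertex, and there is no directed cycle of length two. So this walk is a directed cycle of length six, a contradiction.
This proves \ref{private}.~\bbox

If $G$ is strongly connected and 3-cyclic, then each edge is in a directed cycle, and so in a tricycle. Below,
a {\em sum} of cycles means the sum modulo two of their edge sets.

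\begin{thm}\label{getspine}
Every strongly connected 3-cyclic digraph $G$ has a spine.
\end{thm}
\Proof
By \ref{private}, we can delete one private edge from each tricycle; let $T$ be the spanning subdigraph that remains.
Since the deleted edges are private, each tricycle loses exactly one edge. So each deleted edge makes a tricycle with two edges of $T$,
and consequently $T^-$ is connected. We must show that $T^-$ has no cycle.

Suppose that $C$ is such a cycle, and travel once around it. For each edge $e$ of $C$ that points against the direction of travel,
choose a tricycle $C_e$ containing $e$, and go along the other two edges of $C_e$ instead of along $e$. The result is a closed directed walk,
so its edges, counted with multiplicity, can be partitioned into directed cycles, and these are tricycles.
Then $E(C)$ is the sum of these tricycles and the tricycles $C_e$. After cancelling repetitions, $E(C)$ is a sum of distinct
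tricycles, and there is at least one of them, say $D$. The edge deleted from $D$ lies in none of the others, and so belongs to $C$.
But all edges of $C$ are in $T$, a contradiction. This proves \ref{getspine}.~\bbox

\section{Splitting along the spine}

Let $T$ be a spine of $G$, and let $uv\in E(T)$. Deleting the edge $uv$ from $T^-$ leaves two components; let their vertex sets be
$A\cup\{u\}$ and $B\cup\{v\}$, where $u,v\notin A\cup B$. We call $A,B$ the {\em sides} of $uv$, in this order.

\begin{thm}\label{sides}
With this notation, let $e\ne uv$ be an edge of $G$ with one end in $A\cup\{u\}$ and the other in $B\cup\{v\}$. Then $e$ lies in a tricycle
with $uv$, and $e$ goes either from $v$ to $A$ or from $B$ to $u$.
\end{thm}
\Proof
Since $e\notin E(T)$, it makes a tricycle with two edges of $T$. These form the path of $T^-$ between the ends of $e$, so one of them is $uv$.
Let the tricycle be $u\to v\to w\to u$. If $w\in A$ then $e=vw$, and if $w\in B$ then $e=wu$. This proves \ref{sides}.~\bbox

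Now we can prove \ref{main}, in the following form:

\begin{thm}\label{main2}
If $G$ is unbreakable and 3-cyclic, then $G$ can be obtained from unbreakable 3-pinched digraphs by repeatedly taking special edge sums.
\end{thm}
\Proof
We use induction on $|G|$. By \ref{getspine}, $G$ has a spine $T$.

Suppose first that $T^-$ is a star, with centre $r$, and let $N^+,N^-$ be the sets of out-neighbours and in-neighbours of $r$.
Every two-edge directed path of $T$ goes from $N^-$ through $r$ to $N^+$, so every edge not in $T$ goes from $N^+$ to $N^-$.
Thus $(\{r\},N^+,N^-)$ is a 3-ring, and $G$ is 3-pinched.

We may therefore assume that $T$ has an edge $uv$ with neither end a leaf, so that its sides $A,B$ are nonempty.
Let $G_1=G[A\cup\{u,v\}]$ and $G_2=G[B\cup\{u,v\}]$; these are 3-cyclic and smaller than $G$. By \ref{sides}, there is no edge
between $A$ and $B$, so $G=G_1\cup G_2$. Again by \ref{sides}, $uv$ is the only edge of $G_1$ with head $v$, and the only edge of $G_2$
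with tail $u$. Hence $G$ is a special edge sum of $G_1,G_2$. To apply the inductive hypothesis, we need:
\\
\\
(1) {\em $G_1$ and $G_2$ are unbreakable.}
\\
\\
Reversing all edges exchanges their roles, so it is enough to consider $G_1$. If a path of $G^-$ with both ends in $G_1$ meets $B$,
then it passes through $u$ and $v$, and can be shortcut along $uv$ to a path of $G_1^-$. So $G_1^-$ is 2-connected, because $G^-$ is.
Since $G^-\setminus u$ is connected, some edge joins $A$ to $B\cup \{v\}$; by \ref{sides}, it lies in a tricycle with $uv$, and this
tricycle is in $G_1$. Every edge of $G_1$ other than $uv$ has an end in $A$, so a tricycle containing it avoids $B$. Thus each edge of
$G_1$ is in a tricycle of $G_1$, and so $G_1$ is strongly connected. This proves (1).

\bigskip
The result now follows from the inductive hypothesis, applied to $G_1$ and $G_2$. This proves \ref{main2}.~\bbox

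\section{More about spines}

The next result completes the proof of \ref{char}.

\begin{thm}\label{converse}
Every digraph with a spine is 3-cyclic.
\end{thm}
\Proof
Let $T$ be a spine of $G$, and let $C$ be a directed cycle of $G$. Some edge $e$ of $C$ is not in $T$; let $D$ be the tricycle
that $e$ makes with two edges of $T$. Let $uv$ be either of these two edges, with sides $A,B$. Then $e$ goes from $B\cup\{v\}$ to
$A\cup\{u\}$, so $C$ also has an edge from $A\cup\{u\}$ to $B\cup\{v\}$; and by \ref{sides}, the only such edge is $uv$. Hence $C$ contains
every edge of $D$, and so $C=D$. This proves \ref{converse}.~\bbox

So the strongly connected 3-cyclic digraphs can all be produced in one step, with no recursion: orient the edges of a tree, choose
a set of two-edge directed paths that together cover its edges, and for each chosen path add an edge from its last vertex to its first.

Finally, the method is particular to length three, because the analogue of \ref{private} is false for length four. Take a directed cycle of
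length four, and replace each of two opposite vertices by a pair of nonadjacent twins. All directed cycles of the resulting digraph have length four,
but each edge lies in two of them.

\begin{thebibliography}{9}

\bibitem{bcs} E. Berger, D. Carter and P. Seymour, ``When all directed cycles have the same weight'', arXiv:2601.12746.

\bibitem{gls} P. M. Gleiss, J. Leydold and P. F. Stadler, ``Circuit bases of strongly connected digraphs'',
{\em Discussiones Mathematicae Graph Theory} {\bf 23} (2003), 241--260.

\bibitem{survey} T. Kavitha, C. Liebchen, K. Mehlhorn, D. Michail, R. Rizzi, T. Ueckerdt and K. A. Zweig,
``Cycle bases in graphs: characterization, algorithms, complexity, and applications'',
{\em Computer Science Review} {\bf 3} (2009), 199--243.

\bibitem{kry} S. Khuller, B. Raghavachari and N. Young, ``On strongly connected digraphs with bounded cycle length'',
{\em Discrete Applied Mathematics} {\bf 69} (1996), 281--289, arXiv:cs/0205011.

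\bibitem{seymour} P. Seymour, ``When all directed cycles have length three'',
{\em European Journal of Combinatorics} {\bf 127} (2025), 104161, arXiv:2410.13008.

\bibitem{syslo} M. M. Sys{\l}o, ``On cycle bases of a graph'', {\em Networks} {\bf 9} (1979), 123--132.

\bibitem{wiederrecht} S. Wiederrecht, ``A note on directed treewidth'', arXiv:1910.01826.

\end{thebibliography}
\end{document}
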